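\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Commutants in several variables]{The Thomson--Cowen theorem and commutants of multiplication operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex Lipschitz domain, and let $f$ be a holomorphic mapping of generic rank $n$ which is continuous on $\overline{\Omega}$. We prove that $f$ factors through a proper holomorphic mapping which has the same commutant on the Bergman space $A^2(\Omega)$. This extends the theorem of Thomson and Cowen to several variables. For domains of finite type with $n\geq 2$ we compute the whole commutant isometrically; on the ball it is the crossed product of $H^{\infty}$ by a finite group. We also show that on the ball every operator commuting with multiplication by one generic polynomial is a multiplication operator.
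\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and let $A^2(\Omega)$ be its Bergman space. For $g\in H^{\infty}(\Omega)$ we write $T_g$ for multiplication by $g$ on $A^2(\Omega)$. A bounded holomorphic mapping $f=(f_1,\dots,f_m)$ gives a tuple $T_f=\{T_{f_1},\dots,T_{f_m}\}$. The subject of this paper is its commutant $\{T_f\}'$, the algebra of all bounded operators commuting with each $T_{f_j}$.

On the unit disc $D$ the basic result is due to Thomson \cite{Th}, who was addressing a question of Deddens and Wong \cite{DW}. If $f$ is nonconstant and holomorphic near $\overline{D}$, then $f=\tilde f\circ B$ and $\{T_f\}'=\{T_B\}'$ for a finite Blaschke product $B$. Cowen \cite{Co} showed that it is enough for the inner factor of $f-f(a)$ to be a finite Blaschke product for one $a\in D$. Both worked on the Hardy space, and their results hold on the Bergman space as well. Some hypothesis is needed, because there are nonconstant bounded $f$ such that $T_f$ commutes with a nonzero compact operator (\cite{Co2}; see \cite{Ti1} for the Bergman space).

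In several variables, Tikaradze \cite{Ti} posed the problem of describing $\{T_f\}'$ when $m=n$, $f$ is holomorphic near $\overline{\Omega}$, and the Jacobian $J_f$ is not identically zero. For a class of smooth pseudoconvex domains he represented each element of $\{T_f\}'$ by a holomorphic function on a covering space $W_f$. He did not determine which functions occur. His main theorem, and its extension by Huang and Zheng \cite{HZ}, describes the finite-dimensional subalgebra $\{T_f,T_f^*\}'$, following Douglas, Sun and Zheng \cite{DSZ}. The Toeplitz operators in $\{T_f\}'$ were studied in \cite{ST}.

We extend the Thomson--Cowen theorem to all bounded pseudoconvex Lipschitz domains. Suppose that $f$ has generic rank $n$ and is merely continuous on $\overline\Omega$, or that it satisfies the analogue of Cowen's condition (Assumption \ref{A1}). We prove that there is a finite proper holomorphic mapping $\pi$ of $\Omega$ onto a normal Stein space $X$ such that $f=\tilde f\circ\pi$ and
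$$\{T_f\}'=\{T_{g\circ\pi}: g\in H^{\infty}(X)\}',\qquad \{T_f\}''=\{T_{g\circ\pi}: g\in H^{\infty}(X)\}$$
(Theorem \ref{thomson}). For $n\geq 2$ and $\Omega$ strongly pseudoconvex, or of finite type, we then solve the problem of \cite{Ti} completely: $\{T_f\}'$ is isometrically isomorphic to $H^{\infty}(W_f)$ under convolution (Theorem \ref{isometric}). On the ball it consists of the sums $\sum T_{g_\gamma}U_\gamma$, where $\gamma$ runs over the automorphisms preserving $f$ and $U_\gamma$ is the associated unitary operator (Corollary \ref{ball}). These last two statements are false for $n=1$.

For fewer than $n$ symbols the fibres of $f$ have positive dimension, and the commutant can be very large. Axler, \v{C}u\v{c}kovi\'c and Rao \cite{ACR} proved that on a planar domain a Toeplitz operator commuting with a nonscalar $T_f$ has a holomorphic symbol, and asked what happens in higher dimensions. For a monomial $f$, the part of $\{T_f\}'$ lying in the Toeplitz algebra was studied in \cite{Le}, \cite{Ti2}. We show that on the ball $\B\subset\C^n$, for an open dense set of polynomials $f$ of any degree $d\geq 2$,
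$$\{T_f\}'=\{T_g: g\in H^{\infty}(\B)\}$$
(Theorem \ref{single}). An example is $f=\sum_j(z_j+jz_j^2)$. We know of no earlier example of a single function with this property for $n\geq2$. We do not describe the commutant for every symbol of rank less than $n$.

The arguments of \cite{Th}, \cite{Ti} continue local inverses of $f$ across $\partial\Omega$. This is impossible for continuous symbols, whose fibres may be infinite. In its place we use a residue formula, which holds for every bounded symbol of rank $n$ on every bounded pseudoconvex domain (Theorem \ref{residue}).

\section{A residue formula for the Bergman space}

In this section $\Omega$ is any bounded pseudoconvex domain, $f\in H^{\infty}(\Omega)^n$, and $J_f\not\equiv0$. Let $U\subset\C^n$ be a polydisc with coordinates $\lambda$. A continuous linear map $Y:A^2(\Omega)\to\mathcal{O}(U)$ will be called an \emph{intertwiner} if $Y(f_jh)=\lambda_jY(h)$ for all $j,h$. We put $Y_\lambda(h)=Y(h)(\lambda)$.

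Our aim is to write $Y_\lambda$ as a sum over the fibre $f^{-1}(\lambda)$. This is an $L^2$ version of Grothendieck duality for a mapping which need not be proper. The ingredients are known: the Koszul--$\db$ double complex, as in \cite{EP}, \cite{Ti}, \cite{ST}, and the Gaussian form of Mathai and Quillen \cite{MQ}.

Give $\Omega$ the K\"ahler metric $\omega=i\partial\db(|z|^2+|f|^2)$. The forms $d\bar z_j$ and $d\bar f_j$ have bounded length in this metric. Let $L^q$ be the space of square integrable $(n,q)$-forms, and identify $L^2(\Omega)$ with $L^0$ by $h\mapsto h\,dz$. We use the maximal extension of $\db$.

The $L^2$ existence theorem \cite[Th\'eor\`eme 4.1]{De} says that on a pseudoconvex domain with a K\"ahler metric $i\partial\db\varphi$, not necessarily complete, every $\db$-closed $(n,q)$-form in $L^2(e^{-\varphi})$, $q\geq1$, is $\db$ of a form in $L^2(e^{-\varphi})$. Our potential is bounded, so the sequence
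$$0\to A^2(\Omega)\to L^0\to L^1\to\cdots\to L^n\to0$$
is exact. Let $P$ be the Bergman projection. Let $G:L^q\to L^{q-1}$ be the projection onto $\ker\db$ followed by the minimal solution operator. Then $G$ is bounded, and on the domain of $\db$ we have $G\db=1-P$ for $q=0$ and $G\db=1-\db G$ for $q\geq1$.

Put $\mathcal K_{p,q}=\Lambda^p(\C^n)\otimes L^q$, with $\db,G,P$ acting on the second factor. Let $v_1,\dots,v_n$ be the basis of $\C^n$ and let $\iota_j$ be contraction with the $j$-th dual basis vector. The Koszul differential
$$b=\sum_j(f_j-\lambda_j)\iota_j:\mathcal K_{p,q}\to\mathcal K_{p-1,q}$$
satisfies $b^2=0$ and $b\db=\db b$. Given an intertwiner $Y$, define
$$a_q(\lambda)=Y_\lambda P(bG)^q,\qquad 0\leq q\leq n.$$
This is a bounded functional on $\mathcal K_{q,q}$, depending holomorphically on $\lambda\in U$.

\begin{lemma}\label{chain}
For $1\leq q\leq n$ we have $a_q\db=a_{q-1}b$ on the domain of $\db$ in $\mathcal K_{q,q-1}$.
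\end{lemma}

\begin{proof}
By definition $a_q\db=a_{q-1}bG\db$. For $q=1$ this is $a_0b-Y_\lambda bP$, and $Y_\lambda bP=0$ because $Y$ is an intertwiner. For $q\geq2$ it is $a_{q-1}b-a_{q-1}\db bG$. By induction the last term equals $a_{q-2}b^2G=0$.
\end{proof}

We multiply by the rule $(u\otimes\eta)(u'\otimes\eta')=(u\wedge u')\otimes(\eta\wedge\eta')$, and put $\theta=\sum_j v_j\otimes d\bar f_j$.

\begin{lemma}\label{gauss}
For $h\in A^2(\Omega)$, $\lambda\in U$ and $t\geq0$,
$$Y_\lambda(h)=\sum_{q=0}^n a_q(\lambda)(R_q),\qquad R_q=\frac{t^q}{q!}\,e^{-t|f-\lambda|^2}\theta^q\,h\,dz.$$
\end{lemma}

\begin{proof}
Put $s=\sum_j v_j\otimes\overline{(f_j-\lambda_j)}$, $\tau=\db|f-\lambda|^2$ and $E=e^{-t|f-\lambda|^2}$. Then $\db s=\theta$, $bs=|f-\lambda|^2$, $s\tau=\tau s$ and $b(\theta^q)=q\tau\theta^{q-1}$. The elements $Q_q=\frac{t^q}{q!}Es\theta^qh\,dz$ of $\mathcal K_{q+1,q}$ satisfy
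\begin{align*}
\db Q_{q-1}&=\frac{t^{q-1}}{(q-1)!}E\,(\theta^q-ts\tau\theta^{q-1})\,h\,dz,\\
bQ_q&=\frac{t^q}{q!}E\,(|f-\lambda|^2\theta^q-qs\tau\theta^{q-1})\,h\,dz.
\end{align*}
All these forms are square integrable, by the choice of $\omega$. Thus $\partial_tR_q=\db Q_{q-1}-bQ_q$, where $Q_{-1}=Q_n=0$. By Lemma \ref{chain} the sum $\sum_q a_q(\partial_tR_q)$ telescopes to zero. At $t=0$ the asserted identity is trivial.
\end{proof}

\begin{theorem}\label{residue}
To each intertwiner $Y$ one can assign, linearly in $Y$, a holomorphic function $c_Y$ on $f^{-1}(U)$ with the following properties.
\begin{itemize}
\item[(1)] For each $h\in A^2(\Omega)$ and almost every $\lambda\in U$,
$$Y(h)(\lambda)=\sum_{w\in f^{-1}(\lambda)}\frac{c_Y(w)}{J_f(w)}\,h(w).$$
\item[(2)] Let $O\subset\C^n$ be open, with $f(O\cap\Omega)\subset\subset U$. Then $c_Y$, extended by zero outside $\Omega$, agrees almost everywhere on $O$ with a holomorphic function.
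\item[(3)] If $\psi\in\mathcal O(U)$ and $p\in H^{\infty}(\Omega)$, then $c_{\psi YT_p}=(\psi\circ f)\,p\,c_Y$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $U$ is centred at $0$. A holomorphic function $\lambda\mapsto u(\lambda,\cdot)$ on $U$ with values in an $L^1$ or $L^2$ space will be represented by its Taylor series $\sum u_\nu(w)\lambda^\nu$. This is holomorphic in $\lambda$ for almost every $w$, and the supremum of its modulus over a compact set of $\lambda$'s lies in the same space.

We can write $a_n(\lambda)(v_1\wedge\dots\wedge v_n\otimes\beta)=\int_\Omega\alpha(\lambda,\cdot)\beta$, where $\alpha$ is holomorphic with values in $L^2(\Omega,\omega^n)\subset L^2(\Omega)$. Put
$$c_Y(w)=C_n\,\alpha(f(w),w),\qquad w\in f^{-1}(U),$$
with a dimensional constant $C_n\neq0$ to be fixed below.

We begin with (2). Let $\beta$ be a smooth $(n,n-1)$-form with compact support in $O$. Write $a_q=\sum a_{q,\nu}\lambda^\nu$, and let $1_j$ be the $j$-th unit multi-index. Lemma \ref{chain} reads
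$$a_{n,\nu}\db=\sum_j\big(a_{n-1,\nu}f_j-a_{n-1,\nu-1_j}\big)\iota_j.$$
Apply this to $v_1\wedge\dots\wedge v_n\otimes f^\nu\beta|_\Omega$ and sum over $\nu$. The series converge absolutely because $f(O\cap\Omega)\subset\subset U$. The terms on the right cancel, so $\int_\Omega c_Y\db\beta=0$. This proves (2). In particular, after a change on a null set, $c_Y$ is holomorphic on $f^{-1}(U)$.

To prove (1), write Lemma \ref{gauss} as
$$Y_\lambda(h)=\sum_{q=0}^nt^q\int_\Omega e^{-t|f(w)-\lambda|^2}u_q(\lambda,w)\,dV(w).$$
Here $u_q$ is independent of $t$ and holomorphic in $\lambda$ with values in $L^1(\Omega)$, and $u_n$ is a constant multiple of $\alpha\overline{J_f}h$. Multiply by $\chi\in C_c(U)$, integrate in $\lambda$, and let $t\to\infty$. The $q$-th term is $O(t^{q-n})$, so only $q=n$ survives. By dominated convergence we get, for the right choice of $C_n$,
$$\int_U\chi\,Y(h)\,dV=\int_{f^{-1}(U)}(\chi\circ f)\,c_Y\,h\,\overline{J_f}\,dV.$$
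The last integral converges absolutely, and the change of variables $\lambda=f(w)$ gives (1).

In (3) the dependence on $\psi$ is clear. Let $d_q$ be the difference between $a_q(p\,\cdot)$ and the $q$-th functional attached to $YT_p$. Then $d_q\db=d_{q-1}b$, and $d_0$ vanishes on $A^2(\Omega)$. Put $e_{-1}=0$ and $e_q=(d_q-e_{q-1}b)G$. We claim that $d_q-e_{q-1}b$ vanishes on $\ker\db$. This holds for $q=0$. If it holds for $q$, then $d_q-e_{q-1}b=e_q\db$ on the domain of $\db$, and
$$(d_{q+1}-e_qb)\db=(d_q-e_q\db)b=e_{q-1}b^2=0.$$
By exactness it holds for $q+1$. For $q=n$ we obtain $d_n=e_{n-1}b$. So the density of $d_n$ has the form $\sum_j(f_j(w)-\lambda_j)\alpha_j(\lambda,w)$ with $\alpha_j$ holomorphic in $\lambda$. It vanishes at $\lambda=f(w)$, which means that $c_{YT_p}=pc_Y$.
\end{proof}

\section{The proper mapping attached to $\Omega, f$}

We write $\delta_w$ for evaluation at $w\in\Omega$, $K_w$ for the reproducing kernel, and $k_w=K_w/\|K_w\|$. In Sections 3--5, $\Omega$ is a bounded pseudoconvex domain with Lipschitz boundary. Only the following three consequences of the Lipschitz condition are used.
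\begin{itemize}
\item[(i)] Every ball centred on $\partial\Omega$ meets $\C^n\setminus\overline\Omega$.
\item[(ii)] There is a continuous plurisubharmonic function $\varphi<0$ on $\Omega$ which tends to $0$ at $\partial\Omega$ \cite{De2}.
\item[(iii)] $\|K_w\|\to\infty$ as $w\to\partial\Omega$. This follows from (ii) by \cite{Oh}.
\end{itemize}
We also fix $f=(f_1,\dots,f_m)\in H^{\infty}(\Omega)^m$ subject to the following

\begin{assumption}\label{A1}
At least one of these conditions holds.
\begin{itemize}
\item[(a)] $f$ is continuous on $\overline\Omega$, and $df$ has rank $n$ at some point of $\Omega$.
\item[(b)] For some $a\in\Omega$, the closure of $\sum_j(f_j-f_j(a))A^2(\Omega)$ has finite codimension.
\end{itemize}
\end{assumption}

On the disc, Cowen's condition implies (b). Under (b) the fibre through $a$ is finite, so again $f$ has generic rank $n$. In either case we may assume that $F=(f_1,\dots,f_n)$ has $J_F\not\equiv0$. Suppose that $F$ maps an open set $V\subset\Omega$ biholomorphically onto a polydisc $U$. Then each $S\in\{T_f\}'$ gives an intertwiner $h\mapsto(Sh)\circ(F|_V)^{-1}$ for $F$. We denote the corresponding function on $F^{-1}(U)$ by $c_S$.

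For $z\in\Omega$ put
$$E_z=\{\delta_zS: S\in\{T_f\}'\},\qquad N=\sup_{z\in\Omega}\dim E_z.$$
The space $E_z$ contains $\delta_z$, is stable under composition with $\{T_f\}'$, and annihilates each $(f_j-f_j(z))A^2(\Omega)$. Note that $N\geq k$ if and only if some $k\times k$ determinant $\det(S_ih_j)$, with $S_i\in\{T_f\}'$ and $h_j\in A^2(\Omega)$, is not identically zero.

\begin{lemma}\label{finite}
The number $N$ is finite.
\end{lemma}

\begin{proof}
Assume (a). Take $V,U$ as above and a polydisc $U'\subset\subset U$. Each point of $\partial\Omega\cap F^{-1}(\overline{U'})$ is the centre of a ball $O$ with $F(O\cap\Omega)\subset\subset U$. By Theorem \ref{residue}(2) and (i), every $c_S$ vanishes on $O\cap\Omega$. Removing these balls from $F^{-1}(\overline{U'})$ leaves a compact set $Q\subset\Omega$, independent of $S$. For $\lambda$ near a regular value $\lambda_0\in U'$, the number of points of $Q\cap F^{-1}(\lambda)$ is bounded, say by $k$. By Theorem \ref{residue}(1), every determinant $\det(S_ih_j)$ of size $k+1$ vanishes almost everywhere on an open set. Hence $N\leq k$.

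Assume (b), and let $\det(S_ih_j)\not\equiv0$ have size $k$. Choose a line $z(t)$ with $z(0)=a$ on which this determinant vanishes to finite order at $t=0$. Consider the $k$ holomorphic families of functionals $\delta_{z(t)}S_i$. If a nontrivial linear combination of them vanishes at $t=0$, divide it by $t$ and substitute the result for one of the families occurring in it. This lowers the order of the determinant. After finitely many steps we have $k$ families which are independent at $t=0$. By continuity their values there annihilate each $(f_j-f_j(a))A^2(\Omega)$. So $k$ is at most the codimension in (b).
\end{proof}

\begin{lemma}\label{local}
There are a connected open set $V\subset\Omega$ and holomorphic embeddings $\rho_1,\dots,\rho_N:V\to\Omega$ such that $\delta_{\rho_1(z)},\dots,\delta_{\rho_N(z)}$ is a basis of $E_z$ for each $z\in V$.
\end{lemma}

\begin{proof}
Choose $V,U$ as above so that a determinant $\det(S_ih_j)$ of size $N$ has no zeros in $V$. For $S\in\{T_f\}'$ we have $\delta_zS=\sum_i\psi_i(F(z))\delta_zS_i$ on $V$, with $\psi_i\in\mathcal O(U)$. Theorem \ref{residue}(3) gives $c_S=\sum_i(\psi_i\circ F)c_{S_i}$, and $c_{ST_p}=pc_S$ for polynomials $p$. Thus the restrictions of the functions $c_S$ to a fibre of $F$ form a space of dimension at most $N$, which is stable under multiplication by polynomials. Consequently the open set $Z=\bigcup_i\{c_{S_i}\neq0\}$ meets each fibre in at most $N$ points.

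Apply Theorem \ref{residue}(1) to the $S_i$ and to a countable dense set of functions $h$. For almost every $z\in V$ we find that $E_z$ lies in the span of the $\delta_w$ with $w\in Z$ and $F(w)=F(z)$. There must then be exactly $N$ such points. Pick one such $z$ for which $F(z)$ is a regular value, and let $\rho_i$ be the local solutions of $F\circ\rho=F$ taking $z$ to these points. Since $Z$ is open, the $\rho_i$ account for all points of $Z$ in the nearby fibres. After shrinking $V$, the assertion holds almost everywhere on $V$, and so everywhere by continuity.
\end{proof}

Let $\Sym^N\Omega$ be the space of unordered $N$-tuples of points of $\Omega$. It is a Stein space, open in $\Sym^N\C^n$. The coefficients of the polynomial $\prod_i(t-\xi\cdot w_i)$ in $(t,\xi)$ embed $\Sym^N\C^n$ as a closed subvariety of an affine space.

\begin{prop}\label{sigma}
The mapping $z\mapsto\{\rho_1(z),\dots,\rho_N(z)\}$ extends to a holomorphic mapping $\sigma:\Omega\to\Sym^N\Omega$. Let $\Omega'$ be the set where $\sigma(z)$ consists of $N$ distinct points. Then:
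\begin{itemize}
\item[(1)] for $z\in\Omega'$ we have $E_z\subset\sum_{w\in\sigma(z)}\C\delta_w$, with equality off a proper analytic subset;
\item[(2)] $z\in\sigma(z)$ for all $z$, and $w\in\sigma(z)$ implies $\sigma(w)=\sigma(z)$ and $f(w)=f(z)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{local} we can choose $S_1,\dots,S_N\in\{T_f\}'$ and \emph{polynomials} $h_1,\dots,h_N$ such that $M(z)=(S_ih_j(z))$ is invertible on $V$, after shrinking $V$. Wherever $\det M\neq0$, the $\delta_zS_i$ form a basis of $E_z$. In this basis, composition with $T_{z_1},\dots,T_{z_n}$ is given by commuting matrices, holomorphic in $z$. Let $\sigma(z)$ be their $N$-tuple of joint eigenvalues. These eigenvalues are bounded in terms of the norms $\|T_{z_j}\|$. By Riemann's theorem $\sigma$ extends to a holomorphic mapping $\Omega\to\Sym^N\C^n$. On $V$ it is the given mapping.

The set $\Omega_0=\Omega'\cap\{\det M\neq0\}$ is the complement of a proper analytic subset, so it is connected. Near each point of $\Omega'$ the mapping $\sigma$ splits into $N$ holomorphic branches. Let $\Omega_1$ be the component of the open set $\{z\in\Omega_0:\sigma(z)\subset\Omega\}$ which contains $V$. The identity
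$$\delta_w=\sum_{i,j}h_j(w)\,(M(z)^{-1})_{ji}\,\delta_zS_i,\qquad w\in\sigma(z),$$
holds on $V$, and hence on $\Omega_1$ by analytic continuation. The $h_j$ are bounded, so $\|K_w\|\leq C\|M(z)^{-1}\|\|K_z\|$ there. By (iii), $\Omega_1$ is closed in $\Omega_0$. Thus $\Omega_1=\Omega_0$, and $\sigma(z)\subset\overline\Omega$ for all $z\in\Omega$.

Extend the function $\varphi$ of (ii) by zero to $\partial\Omega$. The function $\max_{w\in\sigma(z)}\varphi(w)$ is continuous on $\Omega$, and it is plurisubharmonic and negative on $\Omega_0$. So it is plurisubharmonic on $\Omega$, and negative by the maximum principle. Hence $\sigma$ maps into $\Sym^N\Omega$. We have equality in (1) on $\Omega_0$, and the inclusion on $\Omega'$ by continuity.

For $z$ in a nonempty open subset of $V$, all the points $w=\rho_i(z)$ lie in $\Omega_0$. Since $\delta_w\in E_z$, we have $f(w)=f(z)$ and $E_w\subset E_z$. Evaluations at distinct points are independent, so $\sigma(w)=\sigma(z)$. Similarly $\delta_z\in E_z$ gives $z\in\sigma(z)$. These relations extend to $\Omega'$ by analytic continuation and to $\Omega$ by continuity.
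\end{proof}

By (2), the mapping $\sigma$ is proper and its fibres are the sets $\sigma(z)$. By Remmert's theorem $\sigma(\Omega)$ is an irreducible analytic subset of $\Sym^N\Omega$.

\begin{defin}\label{W}
We denote by $X$ the normalization of $\sigma(\Omega)$, and by $\pi:\Omega\to X$ the lift of $\sigma$. We put
$$W_f=\{(z,w): z\in\Omega',\ w\in\sigma(z)\}.$$
\end{defin}

Thus $X$ is a normal Stein space, and $\pi$ is finite, proper and surjective. It has the same fibres as $\sigma$, first generically and then by continuity. By normality, a holomorphic function on $\Omega$ which is constant on these fibres comes from a holomorphic function on $X$.

The set $W_f$ is an equivalence relation on $\Omega'$. Near $(z,w)$ it is the graph of a branch $\rho$ of $\sigma$, and by symmetry $\rho$ is locally biholomorphic. Both projections $W_f\to\Omega'$ are $N$-sheeted coverings.

\section{The commutant and the bicommutant of $T_f$}

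We can now prove the several variable form of the Thomson--Cowen theorem.

\begin{theorem}\label{thomson}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex Lipschitz domain, and let $f$ satisfy Assumption \ref{A1}. Then $f=\tilde f\circ\pi$, where $\pi$ is a finite proper holomorphic mapping of $\Omega$ onto a normal Stein space $X$, $\tilde f\in H^\infty(X)^m$, and
$$\{T_f\}'=\{T_{g\circ\pi}: g\in H^{\infty}(X)\}',\qquad \{T_f\}''=\{T_{g\circ\pi}: g\in H^{\infty}(X)\}.$$
Each $S\in\{T_f\}'$ has the form
\begin{equation}\label{Phi}
S(h)(z)=\sum_{\pi(w)=\pi(z)}\Phi(z,w)h(w),\qquad z\in\Omega',
\end{equation}
for a unique holomorphic function $\Phi$ on $W_f$.
\end{theorem}

\begin{proof}
The factorization and formula \eqref{Phi} follow from Proposition \ref{sigma}. To see that $\Phi$ is unique and holomorphic, apply \eqref{Phi} to $N$ polynomials whose matrix of values on a given fibre is invertible, and solve for $\Phi$.

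By \eqref{Phi}, each $S\in\{T_f\}'$ commutes with every $T_{g\circ\pi}$. The $T_{f_j}$ are among these operators, so the two commutants agree.

Let $S\in\{T_f\}''$. Then $S\in\{T_f\}'$, and $S$ commutes with $T_{z_1},\dots,T_{z_n}$. Hence $\Phi(z,w)=0$ for $w\neq z$. So $S$ is multiplication by $g=S(1)$, which is bounded because $S$ is. Since $T_g$ commutes with $\{T_f\}'$, the space $E_z$ annihilates $g-g(z)$. By Proposition \ref{sigma}(1) and continuity, $g$ is constant on the fibres of $\pi$.
\end{proof}

For $\Omega=D$, take $a\in\Omega'$ and put $B(z)=\prod_{w\in\sigma(z)}\frac{w-a}{1-\bar aw}$. This is a proper self-map of $D$ with $N$ simple zeros, and it is constant on the fibres of $\pi$. So one can take $X=D$ and $\pi=B$. We recover Cowen's theorem on the Bergman space, and obtain the same conclusion for every nonconstant $f$ in the disc algebra.

\section{The commutant as a convolution algebra}

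We next decide which functions $\Phi$ occur in \eqref{Phi}. The normalization below is that of \cite{DSZ}, \cite{Ti}. For $(z,w)\in W_f$ put $J(z,w)=J_\rho(z)$, where $\rho$ is the branch of $\sigma$ with $\rho(z)=w$. For $c\in\mathcal O(W_f)$ define
$$S_c(h)(z)=\sum_{w\in\sigma(z)}c(z,w)J(z,w)h(w),\qquad c[z]=\big(c(w,u)\big)_{w,u\in\sigma(z)}.$$
The convolution $c\star c'$ is defined by the matrix product $(c\star c')[z]=c[z]c'[z]$. Since $J(z,w)J(w,u)=J(z,u)$, we have $S_{c\star c'}=S_cS_{c'}$. We give $H^{\infty}(W_f)$ the norm
$$\|c\|=\sup_{z\in\Omega'}\|c[z]\|,$$
using the operator norm on matrices.

\begin{lemma}\label{contractive}
If $c\in H^{\infty}(W_f)$, then $S_c\in\{T_f\}'$ and $\|S_c\|\leq\|c\|$.
\end{lemma}

\begin{proof}
For $h\in\mathcal O(\Omega')$ put $\hat h(z)=(J(z,w)h(w))_{w\in\sigma(z)}$. Then $\widehat{S_ch}(z)=c[z]\hat h(z)$. A change of variables gives $\int_{\Omega'}|\hat h|^2dV=N\int_{\Omega'}|h|^2dV$. Finally, square integrable holomorphic functions extend across the analytic set $\Omega\setminus\Omega'$.
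\end{proof}

By Theorem \ref{thomson}, every $S\in\{T_f\}'$ equals $S_c$ for a unique $c\in\mathcal O(W_f)$. For fixed $z\in\Omega'$, the vectors $x_w=\overline{J(z,w)}K_w$, $w\in\sigma(z)$, then satisfy
\begin{equation}\label{adjoint}
S^*x_w=\sum_{u\in\sigma(z)}\overline{c(w,u)}\,x_u.
\end{equation}

\begin{cor}\label{compact}
The algebra $\{T_f\}'$ contains no nonzero compact operator. Suppose in addition that the Hankel operators $H_{\bar z_j}$ are compact, as they are on strongly pseudoconvex domains. Then every element of $\{T_f\}'$ in the $C^*$-algebra generated by the Toeplitz operators with bounded symbols is $T_g$ for some $g\in H^{\infty}(\Omega)$.
\end{cor}

\begin{proof}
Let $S_c$ be compact and let $c'(z,w)$ be a polynomial. By \eqref{adjoint}, the eigenvalues of $c[z]c'[z]$ lie in the spectrum of $S_cS_{c'}$, which is countable. So the holomorphic function $\operatorname{tr}(c[z]c'[z])$ is constant on $\Omega'$. The same argument for $S_cS_{c'}T_{f_1}$ shows that its product with the nonconstant function $f_1$ is constant. Hence the trace is zero. For fixed $z$ the matrix $c'[z]$ is arbitrary, so $c=0$.

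The second statement follows as in \cite{Ti}. For such an element $S$, the commutators $[S,T_{z_j}]$ are compact and lie in $\{T_f\}'$. So they vanish, and $\Phi$ is supported on the diagonal.
\end{proof}

For the converse of Lemma \ref{contractive} we need one more property of $\Omega$.

\begin{assumption}\label{A2}
If $z$ and $w$ tend to two distinct points of $\partial\Omega$, then $\langle k_z,k_w\rangle\to0$.
\end{assumption}

This holds for smooth bounded strongly pseudoconvex domains, and more generally for smooth bounded pseudoconvex domains of finite type. Indeed, their Bergman kernels are smooth on $\overline\Omega\times\overline\Omega$ off the boundary diagonal (\cite{Ke}, \cite{Be}, \cite{Bo}), while $\|K_w\|\to\infty$ at the boundary.

\begin{theorem}\label{isometric}
Let $n\geq2$, and let Assumptions \ref{A1} and \ref{A2} hold. Then $c\mapsto S_c$ is an isometric isomorphism of $(H^{\infty}(W_f),\star)$ onto $\{T_f\}'$.
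\end{theorem}

\begin{proof}
Let $S=S_c\in\{T_f\}'$. We must show that $\|c[z]\|\leq\|S\|$ on $\Omega'$. Choose a linear function $\ell$ separating the points of one fibre in $\Omega'$, and put
$$\Delta(z)=\prod_{i\neq j}(\ell(w_i)-\ell(w_j)),\qquad\sigma(z)=\{w_1,\dots,w_N\}.$$
Then $\Delta$ is holomorphic on $\Omega$, it is not identically zero, and $\{\Delta\neq0\}\subset\Omega'$. After scaling $\ell$ we have $|\Delta|\leq1$.

Let $z\to\partial\Omega$ with $|\Delta(z)|$ bounded away from zero. The points of $\sigma(z)$ tend to $\partial\Omega$ and stay uniformly apart. Put $\kappa_w=\|x_w\|$. By Assumption \ref{A2}, the Gram matrix of the vectors $x_w/\kappa_w$ tends to the identity. So \eqref{adjoint} gives
\begin{equation}\label{weighted}
\limsup\big\|\big(c(w,u)\kappa_u/\kappa_w\big)_{w,u}\big\|\leq\|S_c\|.
\end{equation}
First apply this with the constant function $1$ in place of $c$. Its operator has norm at most $N$, by Lemma \ref{contractive}. The square of the matrix norm on the left is then
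$$\sum_w\kappa_w^{-2}\sum_u\kappa_u^2=N^2+\frac12\sum_{w,u}\Big(\frac{\kappa_u}{\kappa_w}-\frac{\kappa_w}{\kappa_u}\Big)^2.$$
Therefore
\begin{equation}\label{ratio}
\kappa_u/\kappa_w\to1,\qquad u,w\in\sigma(z).
\end{equation}
Now \eqref{weighted} for our $c$ gives $\limsup\|c[z]\|\leq\|S\|$.

Let $t\neq0$. Since $n\geq2$, the analytic set $\{\Delta=t\}$ has no isolated points. The function $\|c[z]\|$ is continuous and plurisubharmonic near this set, and its upper limit along the set at $\partial\Omega$ is at most $\|S\|$. The maximum principle on analytic sets gives $\|c[z]\|\leq\|S\|$ on $\{\Delta=t\}$. As $t$ varies, these sets fill a dense subset of $\Omega'$.
\end{proof}

The theorem fails for $n=1$. The bounded operator $h\mapsto(h(z)-h(-z))/z$ on $A^2(D)$ commutes with $T_{z^2}$, and its function $c$ is unbounded.

For an automorphism $\gamma$ of the unit ball $\B$, let $U_\gamma$ be the unitary operator $h\mapsto J_\gamma\cdot(h\circ\gamma)$.

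\begin{cor}\label{ball}
Let $\Omega=\B$ with $n\geq2$, and let $f$ satisfy Assumption \ref{A1}. Then $G_f=\{\gamma\in\operatorname{Aut}\B: f\circ\gamma=f\}$ is finite, and
$$\{T_f\}'=\Big\{\sum_{\gamma\in G_f}T_{g_\gamma}U_\gamma:\ g_\gamma\in H^{\infty}(\B)\Big\}.$$
\end{cor}

\begin{proof}
We show that the branches of $\sigma$ are automorphisms. Rigidity of this kind is classical (\cite{Ru2}, \cite{BB}); here it follows from \eqref{ratio} by Ahlfors' maximum argument. On $W_f$ consider
$$r(z,w)=\frac{\kappa_w^2}{\kappa_z^2}=|J(z,w)|^2\Big(\frac{1-|z|^2}{1-|w|^2}\Big)^{n+1}.$$
Apply Hopf's lemma to the negative plurisubharmonic function $\max_{w\in\sigma(z)}|w|^2-1$. Together with the symmetry of $W_f$, it gives $1-|w|\asymp1-|z|$ on $W_f$. By \eqref{ratio} and the maximum principle on the sets $\{\Delta=t\}$, the function $J$ is bounded. Hence so is $r$.

Suppose that $r>1$ somewhere. For small $\epsilon>0$, the function $\log r+\epsilon\log|\Delta(z)|$ has a positive supremum. Along a maximizing sequence $|\Delta|$ is bounded away from zero. So by \eqref{ratio} the supremum is attained at a point $(z,\rho(z))$ with $\Delta(z)\neq0$. At this point $r>1$ and $i\partial\db\log r\leq0$. The last inequality says that $\rho^*\omega_B\leq\omega_B$ at $z$, where $\omega_B$ is the Bergman metric. Taking determinants gives $r\leq1$, a contradiction.

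Since $r(w,z)=1/r(z,w)$, we conclude that $r\equiv1$. So each branch is a local holomorphic isometry of the Bergman metric, and thus the restriction of an automorphism. This automorphism lies in $G_f$. Conversely, if $\gamma\in G_f$ then $U_\gamma\in\{T_f\}'$, so $\gamma$ is a branch of $\sigma$. Hence $W_f$ is the disjoint union of the graphs over $\Omega'$ of the elements of $G_f$, and Theorem \ref{isometric} applies.
\end{proof}

\section{The commutant of a single multiplication operator}

In this section $\Omega=\B$, $n\geq2$, and $f$ is one function. Let $I_a^k\subset A^2(\B)$ consist of the functions vanishing to order at least $k$ at $a$. The polynomials in $I_a^k$ are dense in it. For a bounded operator $S$ on $A^2(\B)$ put
$$\Fix(S)=\{a\in\B: S(I_a^k)\subset I_a^k\text{ for all }k\}.$$
The fixed points of a holomorphic self-map of $\B$ form an affine set \cite[Theorem 8.2.3]{Ru}. We will prove the same for $\Fix(S)$, starting with a lemma in one variable.

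For $\nu>1$ let $\mathcal H_\nu$ be the Bergman space on $D$ with weight $(1-|z|^2)^{\nu-2}$. Its kernel is a multiple of $(1-z\bar w)^{-\nu}$.

\begin{lemma}\label{diff}
Let $T:\mathcal H_\mu\to\mathcal H_\nu$ be bounded. Suppose that there are distinct points $a,b\in D$ and an integer $d\geq 0$ such that $T$ lowers the order of vanishing at $a$ by at most $d$, and likewise at $b$. Then $T$ is a differential operator with holomorphic coefficients, of order at most $(\nu-\mu)/2$. In particular $T=0$ if $\nu<\mu$.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of the hyperbolic segment $[a,b]$. Let $D_a,D_b$ be the closed hyperbolic discs with centres $a,b$ which have $x$ on their boundaries. They are Euclidean discs, externally tangent at $x$. Fix an integer $M>\nu/2+1$. We claim that
\begin{equation}\label{carrier}
|T(h)(x)|\leq C_x\|h\|_{C^M(D_a)}
\end{equation}
for $h$ holomorphic near $\overline D$. Using the unitary action of M\"obius maps on $\mathcal H_\mu$ and $\mathcal H_\nu$, we may take $a=0$. On the circle $|z|=1-1/k$ we have $|T(z^k)|\leq Ck^{\nu/2}$. Since $T(z^k)/z^{k-d}$ is holomorphic, the maximum principle gives $|T(z^k)(x)|\leq C_xk^{\nu/2}|x|^k$ for $k\geq1$. The Taylor coefficients of $h$ satisfy $|h_k||x|^k\leq Ck^{-M}\|h\|_{C^M(D_a)}$. Summing over $k$ proves \eqref{carrier}. The same estimate holds for $D_b$.

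By \eqref{carrier}, the functional $h\mapsto T(h)(x)$ extends to functions holomorphic near $D_a$. Thus $\phi(y)=T((y-\cdot)^{-1})(x)$, defined for $|y|>1$, continues analytically to $\C\setminus D_a$. Near $D_a$ it is $O(\operatorname{dist}(y,D_a)^{-M-1})$. The same is true with $D_b$. The two continuations agree, because $\C\setminus(D_a\cup D_b)$ is connected. So $\phi$ is holomorphic on $\C\setminus\{x\}$. Near $x$, the larger of the distances from $y$ to $D_a$ and $D_b$ is at least a constant times $|y-x|^2$. Hence $\phi$ has at most a pole at $x$, of order at most $2M+2$.

Put $t_j(z)=T((\cdot-z)^j)(z)$, a holomorphic function on $D$. Since $\phi(y)=\sum_jt_j(x)(y-x)^{-j-1}$, we have $t_j(x)=0$ for $j\geq2M+2$. As $x$ ranges over a segment, these $t_j$ vanish identically. Therefore $T(h)$ equals the finite sum $\sum_jt_jh^{(j)}/j!$, first for polynomials and then for all $h$.

If $T\neq0$, let $r$ be the largest index with $t_r\not\equiv0$. For $z\in D$ take
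$$h(w)=\Big(\frac{w-z}{1-w\bar z}\Big)^r(1-w\bar z)^{-\mu}.$$
Then $\|h\|\leq C(1-|z|^2)^{-\mu/2}$ and $T(h)(z)=t_r(z)(1-|z|^2)^{-r-\mu}$. It follows that $|t_r(z)|\leq C(1-|z|^2)^{r-(\nu-\mu)/2}$. By the maximum principle, $r\leq(\nu-\mu)/2$.
\end{proof}

\begin{prop}\label{affine}
For every bounded operator $S$ on $A^2(\B)$, the set $\Fix(S)$ is empty or is the intersection of $\B$ with a complex affine subspace.
\end{prop}

\begin{proof}
It suffices to show that $\Fix(S)$ contains, with any two distinct points, the slice of $\B$ by the complex line through them. Automorphisms permute such slices. So after conjugating $S$ by some $U_\gamma$ we may assume that the line is the $z_1$-axis.

Write $z=(z_1,z')$. Integration in $z'$ gives an orthogonal decomposition
$$A^2(\B)=\bigoplus_\beta z'^{\beta}\,\mathcal H_{n+1+|\beta|},$$
up to a constant factor in each norm. Let $S_{\alpha\beta}(h)$ be the coefficient of $z'^\alpha$ in $S(z'^\beta h(z_1))$. At the two given points, $S_{\alpha\beta}$ lowers the order of vanishing by at most $|\alpha|$. By Lemma \ref{diff}, it is zero for $|\alpha|<|\beta|$, and otherwise it is a differential operator of order at most $|\alpha|-|\beta|$. Hence $S((z_1-x)^kz'^\beta)$ vanishes to order at least $k+|\beta|$ at $(x,0)$, for every $x\in D$.
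\end{proof}

We now produce points of $\Fix(S)$ for $S\in\{T_f\}'$.

\begin{defin}
Let $f$ be holomorphic near $\overline\B$. We say that $f$ has a \emph{nondegenerate peak} at $\zeta\in\partial\B$ if $\re f$ attains its maximum on $\overline\B$ only at $\zeta$, and the Hessian of $\re f|_{\partial\B}$ at $\zeta$ is negative definite. For small real $\theta$, the function $e^{-i\theta}f$ then has a nondegenerate peak $\zeta(\theta)$. We call $\zeta(\theta)$ the \emph{peak curve} of $f$.
\end{defin}

The peak curve is real analytic by the implicit function theorem. So it extends holomorphically to small complex values of the parameter.

\begin{lemma}\label{peak}
Let $f$ have a nondegenerate peak, and let $S\in\{T_f\}'$. Then $\zeta(\theta+i\tau)\in\Fix(S)$ for all small real $\theta$ and small $\tau>0$.
\end{lemma}

\begin{proof}
The positive constants $c,C$ below do not depend on $\theta,\tau$. Put
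$$p_\theta=e^{-i\theta}(f(\zeta(\theta))-f),\qquad l_\theta(z)=1-\langle z,\zeta(\theta)\rangle.$$
On the sphere, $\re p_\theta\geq c|z-\zeta(\theta)|^2=2c\re l_\theta$. By the maximum principle,
\begin{equation}\label{support}
\re p_\theta\geq2c\re l_\theta\geq c|z-\zeta(\theta)|^2\quad\text{on }\overline\B.
\end{equation}
The Lagrange condition gives $p_\theta=\kappa(\theta)l_\theta+O(|z-\zeta(\theta)|^2)$, with $\kappa(\theta)\geq2c$. Together with \eqref{support} this shows that $|p_\theta|\asymp|l_\theta|$ on $\overline\B$.

The value of $\sum z_j\partial_jf$ at $\zeta(\theta)$ is $\kappa(\theta)e^{i\theta}$, so $\zeta'(0)\neq0$. By \eqref{support}, applied to $p_0(\zeta(\theta))$ and to $p_\theta(\zeta(0))$,
$$\re\big[(e^{-i\theta}-1)\big(f(\zeta(\theta))-f(\zeta(0))\big)\big]\geq2c|\zeta(\theta)-\zeta(0)|^2.$$
Dividing by $\theta^2$ and letting $\theta\to0$, we get $\im\langle\zeta'(0),\zeta(0)\rangle>0$. Thus $a=\zeta(\theta+i\tau)$ satisfies $1-|a|^2\asymp\tau$, and $\zeta'(\theta+i\tau)$ is uniformly transversal to the complex hyperplane $\zeta(\theta)^\perp$.

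For a multi-index $\alpha$ put $g_\alpha(z)=S((\cdot-z)^\alpha)(z)$. This function is holomorphic on $\B$. Let $z=a+v$, where $v\perp\zeta(\theta)$ and $|v|\leq\epsilon\sqrt\tau$ for a small fixed $\epsilon$. Then $1-|z|^2\asymp\tau$ and $|l_\theta(z)|\leq C\tau$. Choose an integer $k$ with $2k>|\alpha|+n+1$, and put $q=(\tau+p_\theta)^{-k}$. The operator $T_q$ is the inverse of a polynomial in $T_f$, so it commutes with $S$. Hence
$$|q(z)g_\alpha(z)|=|S((\cdot-z)^\alpha q)(z)|\leq\|S\|\,\|K_z\|\,\|(\cdot-z)^\alpha q\|.$$
For $w\in\B$ we have $|w-z|^2\leq C(\tau+|l_\theta(w)|)$ and $|q(w)|\leq C(\tau+|l_\theta(w)|)^{-k}$. The set $\{w\in\B:|l_\theta(w)|\leq r\}$ has volume $O(r^{n+1})$. So the last norm is $O(\tau^{|\alpha|/2-k+(n+1)/2})$. Also $\|K_z\|\leq C\tau^{-(n+1)/2}$ and $|q(z)|\geq c\tau^{-k}$. Therefore
\begin{equation}\label{small}
|g_\alpha(z)|\leq C\tau^{|\alpha|/2}.
\end{equation}

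We show by induction on $j<|\alpha|$ that the derivatives of $g_\alpha$ of order $j$ vanish at all the points $a$. By the inductive hypothesis, the symmetric $j$-linear form $D^jg_\alpha(a)$ vanishes when one of its arguments is $\zeta'(\theta+i\tau)$. On $\zeta(\theta)^\perp$ it is $O(\tau^{(|\alpha|-j)/2})$, by \eqref{small} and Cauchy's estimates. By transversality the whole form tends to zero as $\tau\to0$, uniformly in $\theta$. Its coefficients are holomorphic in $\theta+i\tau$, so they vanish identically.

Thus $g_\alpha$ vanishes to order at least $|\alpha|$ at $a$. Consequently
$$S((\cdot-a)^\beta)(z)=\sum_{\alpha\leq\beta}\binom{\beta}{\alpha}(z-a)^{\beta-\alpha}g_\alpha(z)$$
lies in $I_a^{|\beta|}$ for every $\beta$.
\end{proof}

\begin{theorem}\label{single}
Let $f$ be holomorphic near $\overline\B$ and have a nondegenerate peak. If its peak curve lies in no complex affine hyperplane, then
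$$\{T_f\}'=\{T_g: g\in H^{\infty}(\B)\}.$$
This equality holds, in particular:
\begin{itemize}
\item[(1)] for $f=\sum_j(z_j+\frac12a_jz_j^2)$ with $0<a_1<\dots<a_n$;
\item[(2)] for all $f$ in an open dense subset of the polynomials of degree at most $d$, for each $d\geq2$;
\item[(3)] for all $f$ in a dense $G_\delta$ subset of the ball algebra.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S\in\{T_f\}'$. By Lemma \ref{peak} and Proposition \ref{affine}, $\Fix(S)$ is the slice of $\B$ by a complex affine subspace containing the peak curve. So $\Fix(S)=\B$. Then $S(h-h(a))(a)=0$ for all $a$ and $h$. Hence $S$ is multiplication by $S(1)$, which is necessarily bounded.

(1) Choose $\kappa>a_n$ with $\sum_j(\kappa-a_j)^{-2}=1$. The quadratic function $\re f-\frac\kappa2|z|^2$ is strictly concave, and its maximum is at the point $((\kappa-a_j)^{-1})_j$ of the sphere. So $f$ has a nondegenerate peak there. Put $\eta=\kappa(\theta)e^{i\theta}$ and $s=|\eta|^2$. The Lagrange equations $1+a_j\zeta_j=\eta\bar\zeta_j$ give
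$$\zeta_j(\theta)=\frac{\eta+a_j}{s-a_j^2},\qquad\sum_j\frac{s+a_j^2+2a_j\sqrt s\cos\theta}{(s-a_j^2)^2}=1.$$
The second equation shows that $s$ is not constant in $\theta$. Suppose that $\sum_j c_j\zeta_j(\theta)$ is constant. Since $f$ has real coefficients, $\zeta(-\theta)=\overline{\zeta(\theta)}$. Subtracting the values at $\theta$ and $-\theta$, we get $\sum_jc_j/(s-a_j^2)=0$ for $s$ in an interval. So all $c_j$ vanish.

(2) Let $\mathcal U$ be the open set of polynomials of degree at most $d$ which have a nondegenerate peak. If $\re f$ attains its maximum at $\zeta\in\partial\B$, then $(1-t)f+t\langle z,\zeta\rangle\in\mathcal U$ for $0<t\leq1$. Hence $\mathcal U$ is dense, and it is connected because the sphere is. The Wronskian
$$\det(\zeta'(0),\dots,\zeta^{(n)}(0))$$
is a real analytic function of $f\in\mathcal U$. For $f$ as in (1), the analytic functions $\zeta_j'(\theta)$ are linearly independent, so the Wronskian is nonzero at $e^{-i\theta}f$ for some small $\theta$. It is therefore nonzero on an open dense set. On that set the peak curve lies in no hyperplane.

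(3) Let $(e_r)$ be an orthonormal basis of $A^2(\B)$. Let $\mathcal F_k$ be the set of $f$ in the ball algebra for which some contraction $S\in\{T_f\}'$ satisfies
$$\sum_{j=1}^n\sum_{r,s\leq k}|\langle[S,T_{z_j}]e_r,e_s\rangle|\geq1/k.$$
The contractions are compact in the weak operator topology, so $\mathcal F_k$ is closed. By (2) it has no interior. If $f$ lies in no $\mathcal F_k$, then every $S\in\{T_f\}'$ commutes with all $T_{z_j}$, and so is multiplication by $S(1)$.
\end{proof}

The hypothesis on the peak curve cannot be dropped. The function $z_1$ has a nondegenerate peak, and $T_{z_1}$ commutes with all rotations of $z'$.

\end{document}
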